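\documentclass[letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sprm}[3]{$(#1,#2,#3)$-stable-predictive}
\DeclareMathOperator*{\argmin}{argmin}

\title{Stable-Predictive Counterfactual Regret Minimization\\from One Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farina, Kroer, Brown, and Sandholm proved that counterfactual regret minimization (CFR) is stable-predictive whenever its local regret minimizers are, and deduced an $O(T^{-3/4})$ convergence rate in two-player zero-sum extensive-form games. Their proof takes four lemmas and an induction over regret minimizers attached to subtrees. We give a direct proof of the same theorem, with the same algorithm, local stability parameters, and global stability constant. Its only lemma is the telescoping formula for a difference of two products. This formula expands the difference of two sequence-form strategies in vectors that are orthogonal within each level of the tree. Stability then follows from the Pythagorean theorem, and the prediction bound from Bessel's inequality.
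\end{abstract}

\section{Introduction}

\emph{Counterfactual regret minimization} (CFR)~\citep{Zinkevich07} solves an extensive-form game (EFG) by running a separate regret minimizer at each decision point. Its classical analysis gives a convergence rate of $O(T^{-1/2})$ after $T$ iterations. \citet{Farina19:Stable} improved this to $O(T^{-3/4})$ with the help of optimistic learning~\citep{Rakhlin13,Syrgkanis15}. Their main theorem (Corollary~1 of the arXiv version) is a black-box statement: if every local regret minimizer moves slowly and has regret bounded by its prediction errors, then the same holds for CFR as a whole.

Their proof attaches an auxiliary regret minimizer to every subtree. Two lemmas relate the regret of a subtree to the regrets of its children, one for each type of node. Two more carry a stability bound and a prediction bound up the tree together. The only other proof of such a theorem that we know is by \citet[Appendix~B]{Anagnostides22}, who work with multiplicative stability and use the same two-case induction. Other fast rates for CFR rely on further properties of the local regret minimizers. \citet{Liu23} obtain $O(T^{-3/4})$ for a variant of optimistic mirror descent, and \citet{Farina23} analyze a clairvoyant variant of CFR through a Lipschitz bound on counterfactual values. \citet{Zhang25} and \citet{Sullins26} obtain $O(T^{-1})$ for certain adaptive methods in games that have a full-reach equilibrium.

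We prove the theorem of \citet{Farina19:Stable} without the auxiliary regret minimizers and without the induction over them. To each action we attach a \emph{continuation vector}, the strategy that takes this action and then follows the current strategy. A counterfactual loss is an inner product with a continuation vector. The difference of two sequence-form strategies is a linear combination of continuation vectors (Lemma~\ref{lem:telescope}). Continuation vectors of equal depth are orthogonal. Comparing an iterate with the previous iterate now gives stability, and comparing it with the best strategy in hindsight gives the prediction bound.

The inner product of Lemma~\ref{lem:telescope} with a loss vector is a known identity, and we do not claim it. It is the exact form of the regret decomposition of \citet{Zinkevich07} and \citet{Farina19:Online}, and an analogue of the performance difference lemma of \citet{Kakade02}. Versions appear in \citet[Lemma~E.1]{Bai22}, who also telescope over levels, in \citet[Section~6]{Zhang25}, and in \citet[Appendix~A.2]{Li26}. Level-by-level matrix descriptions of CFR have also been used in parallel implementations~\citep{Kim24}. Our contribution is the observation that the identity, read as an equation between vectors, is an orthogonal expansion on each level. It therefore replaces the two inductive lemmas of the original proof as well as the two regret lemmas, and it loses nothing in the stability constant. We also include the standard arguments that lead from the theorem to the convergence rate, so no result from the literature is assumed.

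\medskip\noindent\textbf{Notation}. We write $\Delta^n$ for the probability simplex in $\bbR^n$, $\|\cdot\|_2$ for the Euclidean norm, $\|\cdot\|_{\mathrm{op}}$ for the spectral norm, and $\|\cdot\|_*$ for the dual of a norm $\|\cdot\|$. Empty products equal $1$. A quantity is $O(1)$ if it is bounded independently of $T$ and of the target stability $\kappa^*$; it may depend on the game.

\section{Sequential Decision Making and the Sequence Form}\label{sec:sdp}

A player with perfect recall faces a \emph{sequential decision process}. This is a finite rooted tree in which decision points $j\in\cJ$ alternate with observation points $k\in\cK$. The root $r$ is a decision point, possibly with a single action. A node $v$ has a set $\cC_v$ of $n_v$ children. The children of a decision point $j$ correspond to its actions $a\in A_j$, with $n_j\ge1$. The children of an observation point correspond to signals, and the process ends if there are none.

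A \emph{sequence} is a pair $ja$ with $j\in\cJ$ and $a\in A_j$, and $\Sigma$ is the set of all sequences. The \emph{path} of $\sigma=ja$ is the list $\sigma_0,\dots,\sigma_d=\sigma$ of sequences played from the root up to and including $\sigma$. We call $d$ the \emph{depth} of both $\sigma$ and $j$, and write $\cJ_d$ for the set of decision points of depth $d$.

A \emph{behavioral strategy} $\hat x\in\bbR^\Sigma$ consists of a distribution $\hat x_j=(\hat x_{ja})_{a\in A_j}\in\Delta^{n_j}$ for each $j\in\cJ$. Its \emph{sequence form} $x^\triangle\in\bbR^\Sigma$~\citep{Stengel96} and its \emph{reach probabilities} $\pi_j(\hat x)$ are products along the path of $\sigma=ja$:
\[
  x^\triangle_\sigma := \prod_{h=0}^{d}\hat x_{\sigma_h},
  \qquad
  \pi_j(\hat x) := \prod_{h=0}^{d-1}\hat x_{\sigma_h}\in[0,1].
\]
The sequence forms of all behavioral strategies make up a convex polytope $X^\triangle$. We write $X^\triangle_j$ for the corresponding polytope of the subprocess rooted at $j$, with its vectors padded by zeros so that they lie in $\bbR^\Sigma$. Throughout, $B_j$ is any fixed upper bound on the 2-norm of the vectors in $X^\triangle_j$.

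\section{Stable-Predictive Regret Minimization}

At each time $t$, a predictive regret minimizer over a compact convex set $\cX$ receives a prediction $m^t$, outputs a decision $x^t\in\cX$, and then observes a loss vector $\ell^t$. Its regret is
$R^T:=\max_{u\in\cX}\sum_{t=1}^T\ip{\ell^t}{x^t-u}$.

\begin{definition}[\citealp{Farina19:Stable}]\label{def:sp}
Let $\kappa>0$ and $\alpha,\beta\ge0$. A predictive regret minimizer is \sprm{\kappa}{\alpha}{\beta} if it has the following properties.
\begin{itemize}
  \item \emph{Stability}. $\|x^{t+1}-x^t\|\le\kappa$ for all $t\ge1$.
  \item \emph{Prediction bound}. $R^T\le\alpha/\kappa+\beta\kappa\sum_{t=1}^T\|\ell^t-m^t\|_*^2$ for all $T\ge1$.
\end{itemize}
\end{definition}

As in the original proof, we use the 2-norm unless we say otherwise. The choice affects only constants: if $\|\cdot\|'\le b\|\cdot\|$, then $\|\cdot\|_*\le b\|\cdot\|'_*$, so parameters $(\kappa,\alpha,\beta)$ for $\|\cdot\|$ give parameters $(b\kappa,b\alpha,b\beta)$ for $\|\cdot\|'$.

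The next two subsections recall known facts~\citep{Syrgkanis15,Farina19:Stable}. They are needed only to turn the main theorem into a convergence rate.

\subsection{Application to Bilinear Saddle-Point Problems}\label{sec:bspp}

The Nash equilibria of a two-player zero-sum EFG with perfect recall are the saddle points of $\min_{x\in\cX}\max_{y\in\cY}x^\top\! Ay$, where $\cX$ and $\cY$ are the players' sequence-form polytopes. In \emph{self-play}, two regret minimizers observe the losses $\ell^t_\cX=Ay^t$ and $\ell^t_\cY=-A^\top x^t$, and each uses the predictions $m^1=0$ and $m^t=\ell^{t-1}$ for $t\ge2$. The realized losses cancel in the sum of the regrets, so the average decisions $\bar x,\bar y$ have saddle-point residual
\[
  \xi:=\max_{y\in\cY}\bar x^\top\! Ay-\min_{x\in\cX}x^\top\! A\bar y=\frac{R^T_\cX+R^T_\cY}{T}.
\]
Suppose that both regret minimizers are \sprm{\kappa}{\alpha}{\beta}, and let $B$ bound the 2-norm on $\cX$ and $\cY$. Each prediction error has norm at most $B\|A\|_{\mathrm{op}}$ at time $1$ and, by the opponent's stability, at most $\kappa\|A\|_{\mathrm{op}}$ afterwards. Hence
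\begin{equation}\label{eq:gap}
  T\xi\le\frac{2\alpha}{\kappa}+2\beta\kappa\|A\|_{\mathrm{op}}^2\,(B^2+T\kappa^2).
\end{equation}

\subsection{An Example: Optimistic Follow the Regularized Leader}

Let $\varphi$ be continuous on $\cX$ and 1-strongly convex with respect to a norm $\|\cdot\|$, and let $\Delta_\varphi:=\max_\cX\varphi-\min_\cX\varphi$. \emph{Optimistic follow-the-regularized-leader} (OFTRL) with stepsize $\eta>0$ outputs
\[
  x^t=\argmin_{x\in\cX}\Big\{\Big\langle m^t+\sum_{s<t}\ell^s,\,x\Big\rangle+\frac1\eta\varphi(x)\Big\}.
\]

\begin{theorem}\label{thm:oftrl}
If all losses and predictions have dual norm at most $G>0$, then OFTRL is \sprm{3G\eta}{\,3G\Delta_\varphi}{\,1/(6G)} with respect to $\|\cdot\|$.
\end{theorem}

Under the normalization $G=1/3$ used by \citet{Farina19:Stable}, the parameters are $(\eta,\Delta_\varphi,1/2)$. Appendix~\ref{app:oftrl} contains the proof.

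\section{CFR as a Telescoping Sum}\label{sec:cfr}

Fix a behavioral strategy $\hat x$. The \emph{continuation vector} $z_{ja}(\hat x)\in X^\triangle_j$ is the sequence form, in the subprocess rooted at $j$, of the strategy that plays $a$ at $j$ and follows $\hat x$ afterwards. Its entry at a sequence $\sigma$ with path $\sigma_0,\dots,\sigma_d$ is
\[
  z_{ja}(\hat x)_\sigma=
  \begin{cases}
    \prod_{h=i+1}^{d}\hat x_{\sigma_h} & \text{if } ja=\sigma_i,\\[1mm]
    0 & \text{if $ja$ is not on the path of $\sigma$.}
  \end{cases}
\]
A path contains at most one sequence of each depth, so the continuation vectors of distinct sequences of equal depth have disjoint supports. Thus
\begin{equation}\label{eq:orth}
  \text{the vectors $z_{ja}(\hat x)$ of any one depth are orthogonal, and } \|z_{ja}(\hat x)\|_2\le B_j.
\end{equation}

CFR is the regret minimizer $\cR^\triangle$ over $X^\triangle$ built from one local regret minimizer $\hat\cR_j$ over $\Delta^{n_j}$ for each $j\in\cJ$. At time $t$ it collects the local decisions $\hat x^t_j$ into a behavioral strategy $\hat x^t$ and outputs the sequence form $x^{\triangle,t}$. When it observes a loss $\ell^t\in\bbR^\Sigma$, it passes to $\hat\cR_j$ the \emph{counterfactual loss vector} $\hat\ell^t_j$ with entries
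\begin{equation}\label{eq:cfloss}
  \hat\ell^t_{ja}:=\ip{\ell^t}{z_{ja}(\hat x^t)},\qquad a\in A_j.
\end{equation}
This is the usual definition: the right-hand side is the immediate loss $\ell^t_{ja}$ plus the loss of following $\hat x^t$ in each of the subprocesses that come directly after $ja$.

\begin{lemma}\label{lem:telescope}
For any behavioral strategies $\hat x,\hat u$ with sequence forms $x^\triangle,u^\triangle$,
\[
  x^\triangle-u^\triangle=\sum_{j\in\cJ}\pi_j(\hat u)\sum_{a\in A_j}(\hat x_{ja}-\hat u_{ja})\,z_{ja}(\hat x).
\]
\end{lemma}
\begin{proof}
At a sequence with path $\sigma_0,\dots,\sigma_d$, the claim reads
\[
  \prod_{h=0}^d\hat x_{\sigma_h}-\prod_{h=0}^d\hat u_{\sigma_h}
  =\sum_{i=0}^d\Big(\prod_{h<i}\hat u_{\sigma_h}\Big)(\hat x_{\sigma_i}-\hat u_{\sigma_i})\Big(\prod_{h>i}\hat x_{\sigma_h}\Big),
\]
and the sum on the right telescopes.
\end{proof}

\section{Stable-Predictivity of Counterfactual Regret Minimization}

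We now recall the stability parameters and predictions chosen by \citet{Farina19:Stable}, and prove their theorem.

\subsection{The Local Stability Parameters}

Given a target $\kappa^*>0$, set $\gamma_r:=\kappa^*$ and, for $j\in\cJ$ and $k\in\cK$,
\begin{equation}\label{eq:kappa}
  \gamma_k:=\frac{\gamma_j}{2\sqrt{n_j}}\ \text{ if } k\in\cC_j,\qquad
  \gamma_j:=\frac{\gamma_k}{\sqrt{n_k}}\ \text{ if } j\in\cC_k,\qquad
  \kappa_j:=\frac{\gamma_j}{2\sqrt{n_j}\,B_j}.
\end{equation}
The values $\gamma_v^2$ sum to $\gamma_j^2/4$ over the children of a decision point $j$, and to at most $\gamma_k^2$ over the children of an observation point $k$. So $\sum_{j\in\cJ_d}\gamma_j^2\le4^{-d}(\kappa^*)^2$. Since $B_j\kappa_j\le\gamma_j/2$ and $\sum_{d\ge0}2^{-d-1}=1$, we get
\begin{equation}\label{eq:budget}
  \sum_{d\ge0}\Big(\sum_{j\in\cJ_d}B_j^2\kappa_j^2\Big)^{1/2}\le\kappa^*.
\end{equation}

\subsection{The Counterfactual Predictions}

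When $\cR^\triangle$ receives a prediction $m^t\in\bbR^\Sigma$, which may be arbitrary, it passes to $\hat\cR_j$ the vector $\hat m^t_j$ with entries
\begin{equation}\label{eq:cfpred}
  \hat m^t_{ja}:=\ip{m^t}{z_{ja}(\hat x^t)},\qquad a\in A_j.
\end{equation}
The vector $z_{ja}(\hat x^t)$ involves only decisions strictly below $j$, so the local predictions and decisions can be computed from the deepest level upwards.

\subsection{Proof of the Main Theorem}

\begin{theorem}[\citealp{Farina19:Stable}, with explicit constants]\label{thm:main}
Let $\kappa^*>0$, and let the $\kappa_j$ be given by~\eqref{eq:kappa}, or be any other positive numbers that satisfy~\eqref{eq:budget}. Suppose that each $\hat\cR_j$ is \sprm{\kappa_j}{\alpha_j}{\beta_j} and receives the losses~\eqref{eq:cfloss} and the predictions~\eqref{eq:cfpred}. Then $\cR^\triangle$ is \sprm{\kappa^*}{\alpha}{\beta} over $X^\triangle$, where
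\[
  \alpha=\sum_{j\in\cJ}\frac{\kappa^*}{\kappa_j}\,\alpha_j,
  \qquad
  \beta=\sum_{j\in\cJ}\frac{\kappa_j}{\kappa^*}\,B_j^2\beta_j.
\]
Under~\eqref{eq:kappa} the ratios $\kappa_j/\kappa^*$ do not depend on $\kappa^*$ or $T$, so $\alpha$ and $\beta$ are $O(1)$ whenever all $\alpha_j$ and $\beta_j$ are.
\end{theorem}
\begin{proof}
\emph{Stability}. Apply Lemma~\ref{lem:telescope} with $\hat x=\hat x^{t+1}$ and $\hat u=\hat x^t$. Use the triangle inequality between depths and the Pythagorean theorem within each depth. By~\eqref{eq:orth} and $0\le\pi_j\le1$,
\[
  \|x^{\triangle,t+1}-x^{\triangle,t}\|_2
  \le\sum_{d\ge0}\Big(\sum_{j\in\cJ_d}B_j^2\,\|\hat x^{t+1}_j-\hat x^t_j\|_2^2\Big)^{1/2}
  \le\kappa^*,
\]
where the last step uses the stability of each $\hat\cR_j$ and~\eqref{eq:budget}.

\emph{Prediction bound}. The entries of $\hat\ell^t_j-\hat m^t_j$ are $\ip{\ell^t-m^t}{z_{ja}(\hat x^t)}$, so~\eqref{eq:orth} and Bessel's inequality give $\|\hat\ell^t_j-\hat m^t_j\|_2\le B_j\|\ell^t-m^t\|_2$. Fix any behavioral strategy $\hat u$. Apply Lemma~\ref{lem:telescope} with $\hat x=\hat x^t$, take the inner product with $\ell^t$, and sum over $t$:
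\begin{align*}
  \sum_{t=1}^T\ip{\ell^t}{x^{\triangle,t}-u^\triangle}
  &=\sum_{j\in\cJ}\pi_j(\hat u)\sum_{t=1}^T\ip{\hat\ell^t_j}{\hat x^t_j-\hat u_j}\\
  &\le\sum_{j\in\cJ}\Big(\frac{\alpha_j}{\kappa_j}+\beta_j\kappa_jB_j^2\sum_{t=1}^T\|\ell^t-m^t\|_2^2\Big)
  =\frac{\alpha}{\kappa^*}+\beta\kappa^*\sum_{t=1}^T\|\ell^t-m^t\|_2^2.
\end{align*}
The inequality uses the prediction bound of each $\hat\cR_j$, which is nonnegative, and $0\le\pi_j\le1$. Maximizing over $\hat u$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:rate}
Fix a two-player zero-sum EFG with perfect recall and a horizon $T$, and let $\kappa^*=\Theta(T^{-1/4})$. Suppose that both players run $\cR^\triangle$ in self-play with \sprm{\kappa_j}{O(1)}{O(1)} local regret minimizers, where $\kappa_j$ is given by~\eqref{eq:kappa}. Then their average strategies form an $O(T^{-3/4})$-Nash equilibrium. OFTRL provides such local regret minimizers.
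\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} and~\eqref{eq:gap} give $T\xi=O(T^{1/4})$. For the last claim we may assume $A\ne0$. In self-play all losses and predictions have 2-norm at most $B\|A\|_{\mathrm{op}}$. By Bessel's inequality, those passed to $\hat\cR_j$ have 2-norm at most $G_j:=B_jB\|A\|_{\mathrm{op}}$. Now apply Theorem~\ref{thm:oftrl} with $\eta=\kappa_j/(3G_j)$ and any continuous regularizer that is 1-strongly convex in the 2-norm, such as the negative entropy.
\end{proof}

\noindent\textbf{Observation.} \textit{The stability parameters need not depend on the position in the tree. Let $N=|\cJ|$. Every $x\in X^\triangle_j$ has $\|x\|_2^2\le\|x\|_1\le N$, so we may take $B_j=\sqrt N$, and the common value $\kappa_j=\kappa^*/N^{3/2}$ then satisfies~\eqref{eq:budget}. Theorem~\ref{thm:main} gives $\alpha=N^{3/2}\sum_j\alpha_j$ and $\beta=N^{-1/2}\sum_j\beta_j$. These factors are polynomial in $N$, whereas under~\eqref{eq:kappa} the factor $\kappa^*/\kappa_j$ is at least $2^{d+1}$ at depth $d$.}

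\section{Conclusions}

Both halves of the stable-predictivity of CFR follow from one expansion of the difference of two sequence-form strategies, together with the orthogonality of its terms on each level. This recovers the theorem of \citet{Farina19:Stable} for arbitrary stable-predictive local regret minimizers and arbitrary predictions, and with it the $O(T^{-3/4})$ rate. The proof also shows the role of their recursive choice of stability parameters, which is one way to satisfy the single inequality~\eqref{eq:budget}.

\appendix
\section{Stability and Prediction Bound for OFTRL}\label{app:oftrl}

We prove Theorem~\ref{thm:oftrl} by the standard argument; see, for example, \citet{Orabona19}. Let $f_L(x):=\ip{L}{x}+\varphi(x)/\eta$ have minimizer $\tilde x(L)$ and minimum value $F(L)$ over $\cX$. Put $L^t:=\sum_{s\le t}\ell^s$, so that $x^t=\tilde x(L^{t-1}+m^t)$. By strong convexity,
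\begin{equation}\label{eq:growth}
  f_L(x)\ge F(L)+\frac1{2\eta}\|x-\tilde x(L)\|^2\qquad\text{for all }x\in\cX.
\end{equation}

\noindent\textbf{Stability}. Adding~\eqref{eq:growth} for the pairs $(L,\tilde x(L'))$ and $(L',\tilde x(L))$ gives
\[
  \frac1\eta\|\tilde x(L')-\tilde x(L)\|^2\le\ip{L-L'}{\tilde x(L')-\tilde x(L)},
\]
and so $\|\tilde x(L')-\tilde x(L)\|\le\eta\|L-L'\|_*$. Therefore $\|x^{t+1}-x^t\|\le\eta\|\ell^t+m^{t+1}-m^t\|_*\le3G\eta$.

\medskip\noindent\textbf{Prediction bound}. Let $w=\tilde x(L^t)$ and $e=\ell^t-m^t$. By~\eqref{eq:growth} with $L=L^{t-1}+m^t$ and $x=w$,
\begin{align*}
  F(L^t)=f_{L^{t-1}+m^t}(w)+\ip{e}{w}
  &\ge f_{L^{t-1}}(x^t)+\ip{\ell^t}{x^t}+\ip{e}{w-x^t}+\frac1{2\eta}\|w-x^t\|^2\\
  &\ge F(L^{t-1})+\ip{\ell^t}{x^t}-\frac\eta2\|e\|_*^2.
\end{align*}
Sum over $t$ and use $F(L^T)-F(0)\le\min_{u\in\cX}\ip{L^T}{u}+\Delta_\varphi/\eta$ to obtain
\[
  R^T\le\frac{\Delta_\varphi}{\eta}+\frac\eta2\sum_{t=1}^T\|\ell^t-m^t\|_*^2.
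\]
This is the prediction bound with $\kappa=3G\eta$, $\alpha=3G\Delta_\varphi$, and $\beta=1/(6G)$. \qed

\end{document}
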